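\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{defi}{Definition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{rem}[defi]{Remark}

\newcommand{\ZFCm}{\mathrm{ZFC}^-}
\newcommand{\Hull}{\operatorname{Hull}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\last}{\operatorname{last}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Cl}{\mathcal{C}}

\title{Minimal $\beta$-Models of Morse-Kelley Class Theory\\
without Fine Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Antos and Friedman showed that every countable $\beta$-model of the class
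theory MK$^{**}$ can be enlarged, without adding ordinals, to the least
$\beta$-model of MK$^{**}$ containing some real. Their argument quotes
Jensen's Coding Theorem and Friedman's theorem on admissibility spectra. We
give a direct proof which uses neither result and needs no fine structure.
The work of both theorems is done by one set forcing. At limit stages its
conditions are certified by small transitive models, and a short comparison
argument shows that such certificates are unique. Uniqueness yields both that
the generic real codes the ground model and that no smaller $\beta$-model
contains it.
\end{abstract}

\section{Introduction}

Among the transitive models of ZFC that contain a given real there is a least
one, if there are any at all. Class theory behaves similarly once we restrict
attention to models that are correct about well-foundedness \cite{MM75}. Antos
and Friedman \cite[Section 4]{AF17} proved that such least models are
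plentiful: every countable $\beta$-model of MK$^{**}$ sits inside one with the
same ordinals. For ZF, results of this type go back to Beller (see
\cite{BJW82}) and David \cite{Dav82a}. In this article we give an elementary
proof of the theorem of Antos and Friedman.

Recall that Morse-Kelley class theory, MK, has the usual axioms for sets,
together with Extensionality, Foundation and Replacement for classes, Global
Choice, and Comprehension for formulas with class quantifiers. The theory
MK$^{**}$ adds two schemes:
\begin{itemize}
\item Class-Bounding:
$\forall x\,\exists A\,\varphi(x,A)\to
\exists B\,\forall x\,\exists y\,\varphi(x,(B)_y)$, where $(B)_y$ is the
$y$-th section of $B$.
\item DC$_\infty$: if every set-length sequence $\vec X$ of classes has a $Y$
with $\varphi(\vec X,Y)$, then there is an Ord-length sequence $\vec Z$, with
any prescribed first term, such that $\varphi(\vec Z\res i,Z_i)$ for all $i>0$.
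\end{itemize}
Models are written $(M,\Cl)$, with $M$ transitive and $\Cl\subseteq P(M)$.

\begin{defi}
$(M,\Cl)$ is a $\beta$-model if every class relation which it regards as
well-founded is well-founded. A $\beta$-model $(M,\Cl)$ of MK$^{**}$ is minimal
if there is a real $S\in M$ such that $M\subseteq M'$ and $\Cl\subseteq\Cl'$
for every $\beta$-model $(M',\Cl')$ of MK$^{**}$ with $S\in M'$.
\end{defi}

Minimal models are countable by the L\"owenheim-Skolem Theorem, so only
countable models can be extended to them.\footnote{In \cite{AF17} countability
enters through the standing assumption that generics exist.}

The proof in \cite{AF17} first codes the model into a subset of its class of
ordinals. It then applies Jensen's Coding Theorem \cite{BJW82} to obtain a
real, and a theorem on admissibility spectra \cite[Theorem 7.5]{Fri00} to
obtain a second real over which no smaller model survives. Almost all of the
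difficulty lies in these two theorems. The simplified proof of the Coding
Theorem in \cite{Fri94} uses relativized forms of $\square$ and $\diamondsuit$.
The proofs in \cite{Fri97} and \cite{SS95} avoid direct use of fine structure,
but they assume that $0^\#$ does not exist and quote the Covering Theorem.
Control over smaller models is obtained by a further modification of the
coding, known as David's trick \cite{Dav82b,FriDT}.

The central difficulty in \cite{Fri94,Fri97} is the following. At the limit of
a descending sequence of conditions, the string built at a cardinal must
determine the transitive collapse $N$ of an elementary submodel. To decode $N$
one has to recognize its cardinals. This is arranged by making the conditions
generic over $N$ at all levels, and by proving inductively that this generic
preserves cardinals. We do not make anything generic over $N$. We call $N$,
together with the collapsed conditions, a \emph{certificate} for the string,
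and we prove that a string has at most one certificate (Lemma
\ref{comparison}). A decoder can then simply search for it. A model which is
too short to contain a certificate is dealt with by applying the induction
hypothesis to that certificate, and this gives minimality with no additional
forcing (Lemma \ref{decoding}).

Much of the surrounding machinery is borrowed. The division into successor
coding and limit coding is Jensen's, and the successor coding is a form of
almost disjoint coding \cite{JS70}. From \cite[Lemmas 6 and 7]{Fri97} we take
coding delays, the idea of appending the restrictions of one theory at all
cardinals, and the chain of hulls in the proof of distributivity. Lemma
\ref{comparison} is patterned on the uniqueness of sound mice in inner model
theory, although it involves no iteration. The preparation in Section
\ref{prep} shortens the corresponding steps of \cite{AF17}, whose club shooting
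rests on \cite{AS83}. To our knowledge the certificates, and their use in
Lemmas \ref{comparison} and \ref{decoding}, are new.

We write $\ZFCm$ for ZFC without Power Set, formulated with Collection and the
well-ordering principle. Limit cardinals are uncountable. A forcing is
\emph{$\delta$-distributive} if any $\delta$ open dense sets have dense
intersection. A \emph{structure} is an $\A=(L_\beta[Y],\in,Y,a)$, where the
\emph{height} $\beta$ is a limit ordinal, $Y\subseteq\beta$, and $a$ is a
distinguished element, which is sometimes omitted. $\Hull_\alpha(\A)$ is the
set of elements definable in $\A$ from ordinals below $\alpha$. We use the
following standard facts.
\begin{itemize}
\item[(L1)] A structure $\A$ has a canonical definable well-order, so
$\Hull_\alpha(\A)\prec\A$. It contains the satisfaction relation of each
structure that belongs to it. Its $\Sigma_1$-elementary substructures collapse
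to structures.
\item[(L2)] If $K$ is a transitive model of $\ZFCm$ of height $\rho$ and
$Y\subseteq\rho$ is definable over $K$, then $(L_\rho[Y],\in,Y)\models\ZFCm$.
\item[(L3)] Let $L_\theta[X]\models\ZFCm$. If $X\subseteq\kappa$ and $\kappa$
is strongly inaccessible in this model, then its $V_\kappa$ is $L_\kappa[X]$.
If $X$ is a real, then all its regular limit cardinals are strongly
inaccessible.
\end{itemize}
Apart from textbook material we quote one theorem, due to M.~Stanley (see
\cite[Sections 1--3]{HKS18}). A definable class forcing is \emph{pretame} if,
for each definable set-indexed sequence $\langle D_i\rangle$ of dense classes,
there are densely many $q$ for which some set $\langle d_i\rangle$ has every
$d_i\subseteq D_i$ predense below $q$. \emph{Over a countable model
$(L_\theta[A],\in,A)$ of $\ZFCm$, a pretame forcing satisfies the forcing
theorem and preserves $\mathrm{ZF}^-$.} This includes all set forcings.

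The article is organized as follows. Section \ref{unroll} passes from classes
to sets, and Section \ref{prep} brings the resulting model into the form
$L_\theta[X]$. In Section \ref{codes} we define codes and certificates and show
how they are decoded. Section \ref{force} adds a code by forcing, and Section
\ref{main} derives the theorem.

\section{From MK$^{**}$ to SetMK$^{**}$ and Back}\label{unroll}

As in \cite{AF17}, SetMK$^{**}$ is $\ZFCm$ together with the assertions that
there is a strongly inaccessible $\kappa$, that every set injects into
$\kappa$, and that the scheme DC$_\kappa$ of dependent choices of length
$\kappa$ holds. The next correspondence is classical
\cite{Mar73,MM75,AF17,Wil18}. We include the argument.

\begin{prop}\label{correspondence}
For every $\beta$-model $(M,\Cl)$ of MK$^{**}$ there is a transitive model $W$
of SetMK$^{**}$ with $V_\kappa^W=M$ and $P(M)\cap W=\Cl$. It is countable if
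$\Cl$ is. Conversely, for every transitive model $W$ of SetMK$^{**}$ these
equations define a $\beta$-model of MK$^{**}$.
\end{prop}

\begin{proof}
Consider pairs $(E,a)$ where $E\in\Cl$ is a well-founded relation and $a\in M$.
A $\beta$-model recognizes these pairs correctly. Put
$\val(E,a)=\{\val(E,b)\mid b\mathrel{E}a\}$, and let $W$ be the transitive set
of all values. Given $E$ and $E'$, the union of all bisimulations between them
that lie in $\Cl$ is in $\Cl$, by Comprehension. By induction on rank, it
relates $a$ to $a'$ exactly when $\val(E,a)=\val(E',a')$. Hence equality and
membership of values, and so all first-order statements about $W$, can be
expressed in $(M,\Cl)$.

Given a class-indexed family of pairs, we can place disjoint copies of them
below a new point. This produces a pair whose value is the set of their values.
So $W$ satisfies Pairing and Union, it satisfies Separation by Comprehension,
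and it satisfies Collection by Class-Bounding. Each $m\in M$ equals
$\val(\in,m)$, so the same construction gives $\Cl\subseteq W$. Comprehension
gives $P(M)\cap W\subseteq\Cl$. Power Set and Replacement in $(M,\Cl)$ now show
that $\kappa=\mathrm{Ord}^M$ is strongly inaccessible in $W$ and that
$V_\kappa^W=M$. The map $b\mapsto\val(E,b)$ on $\{b\mid b\mathrel{E}a\}$ also
lies in $W$, so by Global Choice every set in $W$ injects into $\kappa$.
Finally, DC$_\infty$ applied to pairs gives DC$_\kappa$.

For the converse, Comprehension, Replacement, Global Choice, Class-Bounding and
DC$_\infty$ follow respectively from Separation, the inaccessibility of
$\kappa$, the well-ordering principle, Collection and DC$_\kappa$ in $W$. Every
relation which is well-founded in $W$ has a rank function there, so we obtain a
$\beta$-model.
\end{proof}

\section{Coding into a Subset of $\kappa$}\label{prep}

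Fix a countable transitive model $W$ of SetMK$^{**}$, with inaccessible
$\kappa$ and height $\theta$. We first remove all models of height between
$\kappa$ and $\theta$.

\begin{theo}\label{top}
There is $X_0\subseteq\kappa$ such that $W\subseteq L_\theta[X_0]\models\ZFCm$,
$\kappa$ is strongly inaccessible in $L_\theta[X_0]$, and no $L_\eta[X_0]$ with
$\kappa<\eta<\theta$ satisfies $\ZFCm$.
\end{theo}

\begin{proof}
Step 1: Reshaping. Let $R$ consist of the binary strings $s\in W$, of any
ordinal length $|s|$, such that $(L_\eta[s],\in,s\res\eta)\not\models\ZFCm$
whenever $\kappa<\eta\le|s|$. It is ordered by end-extension.

For $s\in R$ and $z\in W$ there is an extension $t\in R$ with
$z\in L_{|t|}[t]$. Indeed, take a primitive recursively closed $\eta<\theta$
above $\kappa$, $|s|$ and the rank of $z$. Append to $s$ a string $x$ of length
$\kappa$ which codes both $z$ and a well-order of type $\eta$, and then append
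zeros up to length $\eta$. The result $t$ has $z\in L_\eta[t]$. A $\ZFCm$ level
of $L[t]$ above $\kappa$ and $|s|$ contains $x$ and therefore $\eta$, so
$t\in R$.

Next let $\langle D_i\mid i<\kappa\rangle$ be a definable sequence of open
dense classes, and suppose that no extension of $s$ lies in all of them. Let
$\Phi$ be the set of subformulas of the definition of ``$t\in D_i$''. By
DC$_\kappa$ choose an increasing sequence $\langle s_j\mid j\le\kappa\rangle$
of extensions of $s$ as follows. $L_{|s_0|}[s_0]$ contains $\kappa$ and the
parameter of the definition. The string $s_{j+1}$ lies in the first $D_i$ which
does not contain $s_j$, and $L_{|s_{j+1}|}[s_{j+1}]$ contains witnesses to all
true existential statements from $\Phi$ with parameters in $L_{|s_j|}[s_j]$. At
limits we take unions.

We check that the union $t$ at a limit $j$ is a condition. Let $\eta=|t|$. By
the Tarski-Vaught test, $L_\eta[t]$ agrees with $W$ about $\Phi$. So the
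partial function which sends $i<\kappa$ to the least $\xi<\eta$ with
$t\res\xi\in D_i$ is definable over $(L_\eta[t],\in,t)$. It takes a value in
$(|s_k|,|s_{k+1}|]$ for each $k<j$, so Replacement fails there, and $t\in R$.
But now $s_\kappa$ lies in every $D_i$, a contradiction. Thus $R$ is
$\kappa$-distributive for definable sequences.

Let $A:\theta\to2$ be generic for $R$. By density $W=L_\theta[A]$. Forcing for
statements about $(W,\in,A)$, with parameters in $W$, is defined by the usual
recursion on formulas and satisfies the Truth Lemma. Every set has size at most
$\kappa$. So by distributivity one condition in the generic decides all cases
of a given instance of Separation, or forces witnesses for all cases of a given
instance of Collection. Hence $(W,\in,A)\models\ZFCm$.

Step 2: Almost disjoint coding. Let $K$ be a transitive model of $\ZFCm$
containing $\kappa$ and $A\res\xi$. Then $|\xi|\le\kappa$ holds in the
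$L[A\res\xi]$ of $K$. Otherwise the $\kappa^+$ of that model would be an
$\eta\le\xi$ with $(L_\eta[A],\in,A\res\eta)\models\ZFCm$. We may therefore
define $b_\xi$ to be the first element of $2^\kappa$ in $L[A\res\xi]$ which
differs from all $b_\zeta$, $\zeta<\xi$. It exists by diagonalization, and
every such $K$ computes it correctly from $A\res\xi$.

Force over $(W,\in,A)$ with pairs $(u,F)$, where $u$ is a partial function from
$2^{<\kappa}$ to $2$, $F\subseteq\{\xi\mid A(\xi)=0\}$, and both have size less
than $\kappa$. An extension of $(u,F)$ enlarges both coordinates and gives the
value $0$ to each new argument of the form $b_\xi\res\alpha$ with $\xi\in F$.
Conditions with the same $u$ are compatible, and the $u$'s form a set. So from
a dense class we obtain a predense set by selecting the least condition for
each $u$ that occurs. Thus the forcing is pretame. It is also
${<}\kappa$-closed, so $\kappa$ stays regular and $V_\kappa$ is unchanged. By
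density, the generic function $h:2^{<\kappa}\to2$ satisfies
\[
A(\xi)=1\iff h(b_\xi\res\alpha)=1\text{ for unboundedly many }\alpha<\kappa.
\]
In the extension let $X_0\subseteq\kappa$ code the transitive closure of
$\{h\}$. Then $L_\theta[X_0]\models\ZFCm$. If $\kappa<\eta\le\theta$ and
$L_\eta[X_0]\models\ZFCm$, then this model contains $h$ and defines $A\res\eta$
by recursion. By (L2) and the choice of $R$ we get $\eta=\theta$. It also
follows that $W\subseteq L_\theta[X_0]$.
\end{proof}

We now turn to the limit cardinals below $\kappa$.

\begin{defi}\label{kills}
A set $Z\subseteq\lambda$ kills $\lambda$ if there is a limit ordinal
$\gamma>\lambda$ such that $\lambda$ is singular in $L_\gamma[Z]$ and no
$L_\eta[Z]$ with $\lambda<\eta<\gamma$ satisfies $\ZFCm$. The least such
$\gamma$ is denoted by $\gamma(\lambda,Z)$.
\end{defi}

In this situation $\gamma(\lambda,Z)$ is not a limit of limit ordinals. So by
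(L2) every transitive model of $\ZFCm$ which contains $\lambda$ and $Z$ has
height above $\gamma(\lambda,Z)$ and sees that $\lambda$ is singular. By
condensation and minimality, the structure
$(L_{\gamma(\lambda,Z)}[Z],\in,Z,\lambda)$ equals its own $\Hull_\lambda$. In
particular $\gamma(\lambda,Z)<\lambda^+$.

\begin{theo}\label{prepared}
There is $X\subseteq\kappa$ such that $W\subseteq L_\theta[X]\models\ZFCm$,
$\kappa$ is strongly inaccessible in $L_\theta[X]$, and the following hold in
that model:
\begin{itemize}
\item[(P1)] no $L_\eta[X]$ with $\eta>\kappa$ satisfies $\ZFCm$;
\item[(P2)] $X\cap\lambda$ kills $\lambda$ for every limit cardinal
$\lambda<\kappa$;
\item[(P3)] $2^\delta=\delta^+$ for unboundedly many $\delta<\kappa$.
\end{itemize}
\end{theo}

\begin{proof}
Work in $L_\theta[X_0]$. For an infinite cardinal $\delta<\kappa$, a condition
in $Q_\delta$ consists of a closed bounded set $c\subseteq\kappa$ of cardinals
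with minimum $\delta$, and an element of $\Col(\epsilon^+,\epsilon')$ for each
two consecutive points $\epsilon<\epsilon'$ of $c$. We require that
$X_0\cap\lambda$ kills $\lambda$ for each limit point $\lambda$ of $c$. An
extension end-extends $c$ and strengthens the collapsing conditions.

We claim that $Q_\delta$ is $\delta$-distributive. Given $q$ and open dense
sets $\langle D_i\mid i<\delta\rangle$, take a structure
$\A=(L_\beta[X_0],\in,X_0,a)$ with $a=(\kappa,Q_\delta,q,\langle D_i\rangle)$.
Let $\langle\alpha_i\mid i\le\delta\rangle$ list the first $\delta+1$ ordinals
$\alpha$ with $\Hull_\alpha(\A)\cap\kappa=\alpha$. This is a continuous
sequence of cardinals above $\delta$, and
$\Hull_{\alpha_i}(\A)\cap V_\kappa=V_{\alpha_i}$.

Let $j\le\delta$ be a limit. Then $\Hull_{\alpha_j}(\A)$ collapses to some
$L_{\bar\beta}[X_0\cap\alpha_j]$. By Theorem \ref{top} and elementarity, no
level in $(\alpha_j,\bar\beta]$ satisfies $\ZFCm$. So each $\ZFCm$ level of
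$L[X_0\cap\alpha_j]$ above $\alpha_j$, including the level $\theta$, contains
the collapsed structure and computes $\langle\alpha_i\mid i<j\rangle$ from it.
Thus $X_0\cap\alpha_j$ kills $\alpha_j$. We can now build a descending sequence
$\langle q_i\mid i\le\delta\rangle$ below $q$ in which $q_i$ has largest point
$\alpha_i$. To obtain $q_{i+1}$, extend $q_i$ into
$D_i\cap V_{\alpha_{i+1}}$ and add the point $\alpha_{i+1}$. At a limit $j$,
take unions and add the point $\alpha_j$. Then $q_\delta$ lies in every $D_i$.

Force with $Q_\omega$. A condition with largest point $\epsilon$ can be
extended by the point $\delta=(2^\epsilon)^+$ and then by the point $2^\delta$.
Below this extension, $Q_\omega$ is the product of a forcing of size at most
$\delta$ with a part of $Q_\delta$ which collapses $2^\delta$ to $\delta^+$.
So in the generic extension there are unboundedly many $\delta<\kappa$ such
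that $\operatorname{cf}\kappa>\delta$, $\delta^+$ is preserved and
$2^\delta=\delta^+$. This gives (P3) and the inaccessibility of $\kappa$.
Because of the collapses, each limit cardinal $\lambda<\kappa$ is a limit point
of the generic club, so $X_0\cap\lambda$ kills it.

Let $X$ code $X_0$ on the even ordinals and the generic on the odd ones. Then
the extension is $L_\theta[X]$. Any model of $\ZFCm$ containing
$X\cap\lambda$, for a cardinal $\lambda\le\kappa$, contains $X_0\cap\lambda$.
This gives (P1) and (P2).
\end{proof}

\section{Codes and Certificates}\label{codes}

No forcing is used in this section. A code will have a column of subsets of
$\mu$ for each cardinal $\mu$, and each column will be readable from the
columns below it. The entries of the columns are theories.

Use G\"odel pairing to identify formulas having ordinal parameters with
ordinals. For $\delta$ infinite and closed under pairing, and $\A$ of height at
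least $\delta$, let $\Th_\delta(\A)\subseteq\delta$ be the theory of $\A$ with
parameters below $\delta$. We call such a set a \emph{$\delta$-theory}. Note
that $\Th_\delta(\A)\cap\epsilon=\Th_\epsilon(\A)$ for $\epsilon<\delta$ of the
same kind.

A $\delta$-theory $y=\Th_\delta(\A)$ determines the transitive collapse $\A_y$
of $\Hull_\delta(\A)$, which is its term model. Let $\nu(y)$ be the supremum of
the ordinals onto which $\A_y$ maps $\delta$, and put $\nu(\emptyset)=0$. The
collapse fixes maps from $\delta$ onto ordinals, so if
$\delta\in\Hull_\delta(\A)$ then
\begin{equation}\label{nu}
\nu(\Th_\delta(\A))=\sup\{\zeta\mid\Hull_\delta(\A)
\text{ contains a map from $\delta$ onto }\zeta\}.
\end{equation}
Suppose that the distinguished element of $\A_y$ has the form $((u,F),b)$,
where $u$ is a function and $u(\nu(y))$ is an injective sequence. Then we say
that $y$ \emph{displays} this sequence.\footnote{In the application $(u,F)$ is
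a collapsed forcing condition, and the displayed sequence is the collapse of
its column at $\delta^+$.} We say that $y$ \emph{reflects} a pair $(c,x)$ if
$c\cap\nu(y)$ is immediately followed by $x\cap\nu(y)$ in the sequence
displayed by $y$.

\begin{defi}
A structure $N=(L_\beta[Y],\in,Y)$ is suitable if for some $\kappa_N<\beta$
with $Y\subseteq\kappa_N$:
\begin{itemize}
\item[(S1)] $\kappa_N$ is regular in $N$, and $L_{\kappa_N}[Y]$ is a model of
ZFC which contains all bounded subsets of $\kappa_N$ that lie in $N$;
\item[(S2)] in $L_{\kappa_N}[Y]$, every limit cardinal $\lambda$ is killed by
$Y\cap\lambda$;
\item[(S3)] no $L_\eta[Y]$ with $\kappa_N<\eta\le\beta$ satisfies $\ZFCm$.
\end{itemize}
\end{defi}

The ordinal $\kappa_N$ is unique by (S1) and (S2). For $X$ as in Theorem
\ref{prepared}, $L_\beta[X]$ is suitable whenever $\beta$ is a limit ordinal
between $\kappa$ and $\theta$. The next definition is a recursion on the height
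of $N$. Cardinals in it are the infinite cardinals of $N$ below $\kappa_N$.

\begin{defi}\label{codedef}
Let $N=(L_\beta[Y],\in,Y)$ be suitable. A column at a cardinal $\mu$ is a
nonempty sequence $s$ of subsets of $\mu$, along which $\nu$ increases
strictly, such that:
\begin{itemize}
\item $s(0)=\Th_\mu(L_{\gamma(\mu,Y\cap\mu)}[Y\cap\mu],\in,Y\cap\mu,\mu)$ if
$\mu$ is a limit cardinal, and $s(0)=\emptyset$ otherwise;
\item each successor entry $s(\xi+1)$ is the $\mu$-theory of a structure whose
predicate agrees with $Y$ below $\mu$;
\item each limit entry $s(\xi)$ is the key of a certificate for $s\res\xi$ at
$\mu$ which belongs to $L_{\kappa_N}[Y]$.
\end{itemize}
A code over $N$ from a cardinal $\delta$ is a sequence $G$ of columns $G_\mu$,
one at each cardinal $\mu\ge\delta$, such that:
\begin{itemize}
\item[(C1)] $G_\mu$ has limit length, and the values of $\nu$ on it have
supremum $(\mu^+)^N$;
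\item[(C2)] if $\xi+1<\lh(G_{\mu^+})$, then all sufficiently late successor
entries of $G_\mu$ reflect $(G_{\mu^+}(\xi),G_{\mu^+}(\xi+1))$;
\item[(C3)] if $\lambda>\delta$ is a limit cardinal and
$\xi+1<\lh(G_\lambda)$, then for all sufficiently large successor cardinals
$\epsilon<\lambda$, the set $G_\lambda(\xi+1)\cap\epsilon$ is the first entry
$y$ of $G_\epsilon$ with $\nu(y)>\nu(G_\lambda(\xi)\cap\epsilon)$.
\end{itemize}
If moreover $N=\Hull_\delta(N,a)$ for some $a\in N$, then $(N,G)$ is a
certificate for $G_\delta$ at $\delta$. Its key is $\Th_\delta(N,a)$ for the
least such $a$.
\end{defi}

All these notions are absolute for transitive models of $\ZFCm$. If we delete
the columns below some $\mu$, a code remains a code and a certificate remains a
certificate. The value of $\nu$ at the key of $(N,G)$ is $(\delta^+)^N$.

\begin{rem}\label{reading}
Let $\mu>\delta$ be a cardinal of $N$. The following can be read off from
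$G\res\mu$ by absolute operations which do not mention $N$. If $\mu$ is a limit
cardinal, the successor entries of the lower columns give $Y\cap\mu$, and so
they give $G_\mu(0)$ when $\mu<\kappa_N$. Given $G_\mu(\xi)$, clauses (C1) and
(C2), or clause (C3), yield arbitrarily long initial segments of
$G_\mu(\xi+1)$: an ordinal belongs to $G_\mu(\xi+1)$ exactly when it belongs to
all sufficiently late sets specified by these clauses.
\end{rem}

So a decoder can only be in doubt at limit positions, where it must find the
next entry or recognize that the column has ended. The following lemma removes
the doubt.

\begin{lem}[Comparison]\label{comparison}
Let $G$ be a code over $N$ from $\delta$, and let $(N',G')$ be a certificate
for $G_\delta$ at $\delta$. Then the height $\beta$ of $N$ is at most the
height $\beta'$ of $N'$. If $(N,G)$ is a certificate too, then
$(N,G)=(N',G')$.
\end{lem}

\begin{proof}
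We use induction on $(\beta,\beta')$ in the product order. Let $Y$ and $Y'$ be
the two predicates. By (C1), equal columns determine the same next cardinal. So
there is a cardinal $\mu>\delta$ of both structures such that they have the
same cardinals in $[\delta,\mu]$, $G\res\mu=G'\res\mu$, and either
$\mu=\min(\kappa_N,\kappa_{N'})$ or $G_\mu\ne G'_\mu$. We show that one of the
following holds:
\begin{itemize}
\item[i)] $(N,G)=(N',G')$;
\item[ii)] $\beta<\beta'$, and if $(N,G)$ is a certificate then $N\in N'$;
\item[iii)] $N'\in N$.
\end{itemize}
This suffices. In case iii), $N$ maps $\delta$ onto $N'$ by (L1), which is
impossible because $\mu\subseteq N'$ is a cardinal of $N$. For the same reason
ii) is impossible when $(N,G)$ is a certificate.

Suppose that $\mu=\min(\kappa_N,\kappa_{N'})$. Then $Y\cap\mu=Y'\cap\mu$ by
Remark \ref{reading}. If $\kappa_N=\kappa_{N'}$, then $G=G'$ and the two
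structures are levels of one hierarchy, so one of i)--iii) holds. If
$\kappa_N<\kappa_{N'}$, then $N=L_\beta[Y'\cap\mu]$ and $\mu$ is regular in
$N$. By (S2) for $N'$ we have $\beta<\gamma(\mu,Y'\cap\mu)<\kappa_{N'}$, which
gives ii). Symmetrically, $\kappa_{N'}<\kappa_N$ gives iii).

Suppose instead that $G_\mu\ne G'_\mu$. By induction on the position, these
columns agree wherever both are defined. At $0$ and at successors this is
Remark \ref{reading}. At a limit, the entries are keys of certificates for the
same sequence, one in $N$ and one in $N'$, and these are equal by the induction
hypothesis. So one column is a proper initial segment of the other.

If $G_\mu$ is the shorter one, then $N'$ contains a certificate $(N'',G'')$ for
it. Apply the induction hypothesis to this certificate and the part of $G$ from
$\mu$ on. We get that $\beta$ is at most the height of $N''$, and that $N=N''$
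if $(N,G)$ is a certificate. This is ii). If $G'_\mu$ is the shorter one, then
$N$ contains a certificate $(N'',G'')$ for it. The part of $G'$ from $\mu$ on
gives a second certificate, so $N'=N''$ by the induction hypothesis. This is
iii).
\end{proof}

\begin{lem}[Decoding]\label{decoding}
Let $G$ be a code over $N=(L_\beta[Y],\in,Y)$ from $\delta$. Let $K$ be a
transitive model of $\ZFCm$ of height $\rho$ with $G_\delta\in K$.
\begin{itemize}
\item[a)] If $\beta<\rho$, then $N$ and $G$ belong to $K$.
\item[b)] If $\beta\ge\rho$, then $K$ has no regular limit cardinal above
$\delta$.
\end{itemize}
\end{lem}

\begin{proof}
We prove both parts together, by induction on $\beta$. In case a) let
$\lambda=\kappa_N$. In case b) suppose that $\alpha>\delta$ is a regular limit
cardinal of $K$, and let $\lambda=\min(\alpha,\kappa_N)$.

First observe: if $\delta<\mu<\lambda$, $\xi<\lh(G_\mu)$ is a limit and
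$G_\mu\res\xi\in K$, then the certificate for $G_\mu\res\xi$ belongs to $K$.
Indeed, its height is less than $\beta$, so the induction hypothesis applies to
it. Its height is also less than $\rho$. In case a) this is clear, and in case
b) it follows from part b) of the induction hypothesis, as $\mu<\alpha$. Now
part a) of the induction hypothesis puts it into $K$.

Starting from $G_\delta$, we reconstruct the columns below $\lambda$ by a
recursion inside $K$. Suppose that $G\res\mu$ has been obtained. The first
entry and the successor entries at $\mu$ are computed as in Remark
\ref{reading}. For the first entry at a limit cardinal $\mu$, note that
$\gamma(\mu,Y\cap\mu)<\rho$ since $Y\cap\mu\in K$. At a limit position, search
for a certificate of height less than $\beta$ for the sequence obtained so far.
(In case b) this bound is vacuous in $K$.) If there is one, append its key. If
there is none, end the column, and let the next cardinal be the supremum of the
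values of $\nu$ on it.

This recursion makes no mistakes. At a proper initial segment of $G_\mu$, the
right certificate is in $K$ by the observation, and it is the only one by Lemma
\ref{comparison}. The whole of $G_\mu$ has no certificate of height less than
$\beta$, again by Lemma \ref{comparison}. Moreover each column is completed
within $K$. In case a) its length is less than $\beta$. In case b) the values
of $\nu$ on subsets of $\mu$ in $K$ lie below $(|\mu|^+)^K<\alpha$. This bounds
the length of the column, and it shows that $(\mu^+)^N<\alpha$ for every
cardinal $\mu\in[\delta,\lambda)$ of $N$.

So in both cases $\lambda$ is a limit cardinal of $N$. By Replacement
$G\res\lambda\in K$, and hence $Y\cap\lambda\in K$. This proves a). In case b),
if $\lambda=\kappa_N$ then $L_\rho[Y]\models\ZFCm$ and
$\kappa_N<\rho\le\beta$, contrary to (S3). If $\lambda=\alpha<\kappa_N$, then
$Y\cap\alpha$ kills $\alpha$ by (S2), so $\alpha$ is singular in $K$. This is
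also a contradiction.
\end{proof}

\section{Forcing a Code}\label{force}

A condition is a bounded piece of a code, together with promises which will
ensure (C2). The following definition takes place in $L_{\kappa_N}[Y]$, for any
suitable $N$.

\begin{defi}\label{forcingdef}
Let $\delta$ be an infinite cardinal. A condition $p\in P_\delta$ is a pair of
sequences $(\langle p_\mu\rangle,\langle F^p_\mu\rangle)$, indexed by the
cardinals $\mu$ in an interval $[\delta,\alpha(p)]$ whose top $\alpha(p)$ is a
cardinal, such that:
\begin{itemize}
\item[a)] $p_\mu$ is a column at $\mu$ which has a last entry, $\last(p_\mu)$;
\item[b)] $F^p_\mu$ is a set of at most $\mu$ ordinals $\xi$ with
$\xi+1<\lh(p_{\mu^+})$, and it is empty for $\mu=\alpha(p)$;
\item[c)] the columns $p_\mu$ satisfy (C3);
\item[d)] if $\lambda\in(\delta,\alpha(p)]$ is a limit cardinal, then
$\nu(\last(p_\epsilon))\le\nu(\last(p_\lambda)\cap\epsilon)$ for all
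sufficiently large successor cardinals $\epsilon<\lambda$.
\end{itemize}
We put $q\le p$ if $\alpha(q)\ge\alpha(p)$ and, for each $\mu$ in the domain of
$p$, $q_\mu$ end-extends $p_\mu$, $F^q_\mu\supseteq F^p_\mu$, and every new
successor entry of $q_\mu$ reflects $(p_{\mu^+}(\xi),p_{\mu^+}(\xi+1))$ for all
$\xi\in F^p_\mu$.
\end{defi}

The top of a condition can be raised at will, by adding columns of length one.
Deleting the levels below $\mu\le\alpha(p)$ gives a condition in $P_\mu$.

\begin{lem}\label{union}
Let $N$ be suitable and let $\Gamma$ be a directed subset of the $P_\delta$ of
$N$. Suppose that for each cardinal $\mu\in[\delta,\kappa_N)$ of $N$:
\begin{itemize}
\item[i)] the ordinals $\nu(\last(p_\mu))$, $p\in\Gamma$, are cofinal in
$(\mu^+)^N$;
\item[ii)] if $p\in\Gamma$ and $\xi+1<\lh(p_{\mu^+})$, then $\xi\in F^q_\mu$
for some $q\in\Gamma$.
\end{itemize}
Then the unions $G_\mu=\bigcup_{p\in\Gamma}p_\mu$ form a code over $N$ from
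$\delta$.
\end{lem}

\begin{proof}
(C1) follows from i), and (C2) from ii) and the ordering. (C3) follows from
clause c), since the first entry above a given bound does not change when a
column is end-extended.
\end{proof}

For the rest of the section we work in $V=L_\theta[X]$, with $X$ as in Theorem
\ref{prepared}. Here $P_\delta$ is a subset of $V_\kappa=L_\kappa[X]$. By (P2)
there is no regular limit cardinal below $\kappa$. Conditions are extended by
writing a single theory into all columns at once.

\begin{lem}[Extension]\label{extension}
Let $p\in P_\delta$, let $\A=(L_\beta[X],\in,X,(p,b))$ be a structure with
$\beta>\kappa$, and write $H_\mu=\Hull_\mu(\A)$. Obtain $p^\A$ from $p$ by
appending $\Th_\mu(\A)$ to each column $p_\mu$ and, for $\mu<\alpha(p)$,
replacing $F^p_\mu$ by $\{\xi\in H_\mu\mid\xi+1<\lh(p_{\mu^+})\}$. Then
$p^\A\le p$. For each $\mu$ in the domain of $p$ we have $\mu\in H_\mu$ and
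$\nu(\Th_\mu(\A))=H_\mu\cap\mu^+$.
\end{lem}

\begin{proof}
As $\alpha(p)\in H_\mu$, there is a least ordinal $\mu^*\ge\mu$ in $H_\mu$, and
$\mu^*<\kappa$. Suppose that $\mu^*>\mu$, so that $H_\mu\cap\mu^*=\mu$. If
$\mu^*$ is not regular, then $H_\mu$ contains a cofinal map into $\mu^*$ from
an ordinal below $\mu$, and its range is contained in $\mu$. This is absurd. So
$\mu^*=\epsilon^+$ with $\epsilon\in H_\mu\cap\mu^*=\mu$, which is also absurd.
Thus $\mu\in H_\mu$, and \eqref{nu} gives the value of $\nu$. Since
$\nu(\last(p_\mu))\in H_\mu\cap\mu^+$, the new sequence is a column.

Let $\mu<\alpha(p)$. The set $F^p_\mu$ belongs to $H_\mu$ and has size at most
$\mu$, so it is contained in $H_\mu$. The collapse of $H_\mu$ sends $\mu^+$ to
$\nu=H_\mu\cap\mu^+$, and it sends each $c\subseteq\mu^+$ to $c\cap\nu$. Hence
$\Th_\mu(\A)$ displays the collapse of $p_{\mu^+}$ and reflects all promised
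pairs.

Let $\lambda\in(\delta,\alpha(p)]$ be a limit cardinal. Since
$\lambda\in H_\lambda$, we have $\lambda\in H_\epsilon$ for all large
$\epsilon<\lambda$. So for large successor cardinals $\epsilon<\lambda$,
\[
\nu(\last(p_\epsilon))\le\nu(\last(p_\lambda)\cap\epsilon)
<H_\epsilon\cap\epsilon^+=\nu(\Th_\epsilon(\A)).
\]
As $\Th_\epsilon(\A)=\Th_\lambda(\A)\cap\epsilon$, this proves (C3) for the new
entry at $\lambda$. Clause d) holds with equality.
\end{proof}

\begin{theo}\label{distributive}
$P_\delta$ is $\delta$-distributive.
\end{theo}

\begin{proof}
Fix $p$ and open dense sets $\langle D_i\mid i<\delta\rangle$, all in
$L_{\beta_0}[X]$ for some limit $\beta_0>\kappa$. Let
$b=(\kappa,\delta,\beta_0,p,\langle D_i\rangle)$ and
$M_i=(L_{\beta_0+\omega\cdot(1+i)}[X],\in,X)$. We define a descending sequence
$\langle p^i\mid i\le\delta\rangle$ with $p^0=p$. Write
$\alpha_i=\alpha(p^i)$, $\A_i=(M_i,(p^i,b))$ and $H^i_\mu=\Hull_\mu(\A_i)$.

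Let $p^{i+1}$ be the least element of $D_i$ which extends $(p^i)^{\A_i}$ and
whose top lies above all ordinals in $H^i_{\alpha_i}\cap\kappa$. At a limit
$j$, let $p^j$ have top $\alpha=\sup_{i<j}\alpha_i$. For $\mu<\alpha$, its
column at $\mu$ is $\bigcup_{i<j}p^i_\mu$ followed by the key of the
certificate for this sequence, and its set of promises is the union of the
earlier ones. Its column at $\alpha$ has length one. We show, by induction on
the limit $j\le\delta$, that the certificates exist and that $p^j$ is a
condition. It then extends all earlier $p^i$, and $p^\delta$ lies in every
$D_i$.

Step 1: The hulls. For $i<j$ the construction up to $p^i$ uses only $V_\kappa$,
$b$ and the structures $M_k$ with $k<i$. These belong to $M_i$, together with
their satisfaction relations. So $p^i$ is definable in $M_i$ from $b$ and $i$,
and each $M_k$ with $k<i$ is definable there from $b$ and $k$. As $i<\delta$,
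for every cardinal $\mu\in[\delta,\alpha]$ we get $H^i_\mu=\Hull_\mu(M_i,b)$,
and these hulls increase with $i$. Their union $H_\mu=\bigcup_{i<j}H^i_\mu$ is
therefore $\Sigma_1$-elementary in $M_j$, and it contains each $M_i$ with
$i<j$. Let $\pi_\mu:H_\mu\to N_\mu$ be the transitive collapse.

$N_\mu$ is the union of the suitable structures $\pi_\mu(M_i)$, $i<j$. The
sequence of these is definable over $N_\mu$ from $\pi_\mu(b)$, so Replacement
fails in $N_\mu$. Hence $N_\mu$ is suitable. The definability of this sequence
also gives:
\begin{itemize}
\item[$(*)$] for cardinals $\delta\le\epsilon\le\mu$, each element of
$\pi_\mu[H_\epsilon]$ is definable in $N_\mu$ from $\pi_\mu(b)$ and ordinals
below $\epsilon$.
\end{itemize}

Step 2: The certificates. Fix a cardinal $\mu\in[\delta,\alpha)$, and consider
only those $i<j$ with $\alpha_i\ge\mu$. The conditions $\pi_\mu(p^i)$,
restricted to levels $\ge\mu$, form a descending chain in the $P_\mu$ of
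$N_\mu$. We verify the hypotheses of Lemma \ref{union}.

A cardinal of $N_\mu$ in $[\mu,\kappa_{N_\mu})$ has the form $\pi_\mu(\tau)$
with $\tau\in H_\mu\cap\kappa$. Let $\zeta\in H_\mu$ be an ordinal. For all
large $i$ we have $\tau<\alpha_i$, by the choice of the tops, and
$\zeta\in H^i_\mu\subseteq H^i_\tau$. By Lemma \ref{extension}, if
$\zeta<\tau^+$ then $\zeta<\nu(\last(p^{i+1}_\tau))$, and if
$\zeta+1<\lh(p^i_{\tau^+})$ then $\zeta\in F^{p^{i+1}}_\tau$. Applying
$\pi_\mu$ gives i) and ii).

So the chain yields a code over $N_\mu$ from $\mu$. Since
$\mu+1\subseteq H_\mu$, the map $\pi_\mu$ fixes each $p^i_\mu$. The bottom
column of the code is therefore $\bigcup_{i<j}p^i_\mu$. By $(*)$ we have a
certificate for this column. It lies in $V_\kappa$, and it is unique by Lemma
\ref{comparison}. Thus $p^j_\mu$ is a well-defined column, and
$\nu(\last(p^j_\mu))=H_\mu\cap\mu^+$.

Step 3: The remaining clauses. Clauses b) and c) of Definition
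\ref{forcingdef} are inherited from the $p^i$. For d), let
$\lambda\in(\delta,\alpha]$ be a limit cardinal. Then
$\last(p^j_\lambda)=\Th_\lambda(\B)$ for a structure $\B$ with
$\B=\Hull_\lambda(\B)$. If $\lambda<\alpha$, then $\B$ is $N_\lambda$ with a
distinguished element. If $\lambda=\alpha$, then $\B$ is the level
$\gamma(\alpha,X\cap\alpha)$ of $L[X\cap\alpha]$. In that case the choice of
the tops gives $H_\alpha\cap\kappa=\alpha$. So $N_\alpha$ is a level of
$L[X\cap\alpha]$ in which $\alpha$ is regular, and hence $N_\alpha\in\B$.

For all large $\epsilon<\lambda$, $\Hull_\epsilon(\B)$ contains
$\pi_\lambda(b)$, and in the second case it also contains $N_\lambda$. By $(*)$
it then includes $\pi_\lambda[H_\epsilon]$. Now $H_\epsilon$ contains
$\epsilon$ and a map from $\epsilon$ onto each nonzero ordinal in
$H_\epsilon\cap\epsilon^+$, and all of these are fixed by $\pi_\lambda$. By
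\eqref{nu},
\[
\nu(\last(p^j_\lambda)\cap\epsilon)=\nu(\Th_\epsilon(\B))
\ge H_\epsilon\cap\epsilon^+=\nu(\last(p^j_\epsilon)).\qedhere
\]
\end{proof}

\begin{theo}\label{generic}
Let $G$ be the sequence of columns added by forcing with $P_\omega$ over
$L_\theta[X]$. Then $G$ is a code from $\omega$ over $L_\beta[X]$ for every
limit $\beta$ between $\kappa$ and $\theta$. In the generic extension, $\kappa$
is a regular limit cardinal.
\end{theo}

\begin{proof}
Lemma \ref{extension}, with any given ordinal as $b$, shows that the generic
filter satisfies the hypotheses of Lemma \ref{union}. This is the first
assertion.

Let $\delta<\kappa$ satisfy $2^\delta=\delta^+$, and let $\dot f$ be a name for
a function from $\delta$ to the ordinals. Write a condition with top at least
$\delta^+$ as $(\sigma,F,r)$, where $r\in P_{\delta^+}$ is its part from
$\delta^+$ on, $F$ is its set of promises at $\delta$, and $\sigma$ is the
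rest. There are at most $\delta^+$ possible $\sigma$. Clauses c) and d) at a
limit cardinal concern only a final segment of the levels below it. So
strengthening $r$, or enlarging $F$ within the limits of clause b), gives a
stronger condition.

Say that $r$ \emph{settles} $(i,\sigma)$ if $(\sigma,F,r)$ is a condition
deciding $\dot f(i)$ for some $F$. Given a condition $(\sigma_0,F_0,r_0)$,
Theorem \ref{distributive} yields $r\le r_0$ such that, for each pair
$(i,\sigma)$, either $r$ settles it or no extension of $r$ does. For each
settled pair choose a witness $F_{i,\sigma}$, and let $v_{i,\sigma}$ be the
value decided. Suppose that $(\sigma,F,r')\le(\sigma_0,F_0,r)$ decides
$\dot f(i)$. Then $r$ settles $(i,\sigma)$, and
$(\sigma,F\cup F_{i,\sigma},r')$ extends both $(\sigma,F,r')$ and
$(\sigma,F_{i,\sigma},r)$. So the value decided is $v_{i,\sigma}$.

Thus the range of $\dot f$ is forced to be covered by a ground model set of
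size $\delta^+$. In the extension, therefore, $\operatorname{cf}\kappa>\delta$
and the $\delta^{++}$ of the ground model has cardinality greater than
$\delta$. By (P3) this holds for unboundedly many $\delta<\kappa$.
\end{proof}

\section{Minimal $\beta$-Models of MK$^{**}$}\label{main}

We can now put the pieces together.

\begin{theo}[Antos and Friedman]\label{maintheorem}
Let $(M,\Cl)$ be a countable $\beta$-model of MK$^{**}$. Then there is a
minimal $\beta$-model $(M^*,\Cl^*)$ of MK$^{**}$ such that $M\subseteq M^*$,
$\Cl\subseteq\Cl^*$, and $M$ and $M^*$ have the same ordinals.
\end{theo}

\begin{proof}
Let $W$ be given by Proposition \ref{correspondence}, with inaccessible
$\kappa=\mathrm{Ord}^M$ and height $\theta$. Take $X$ from Theorem
\ref{prepared} and $G$ from Theorem \ref{generic}. Then force once more, with
finite conditions, to make the $\omega_1$ of $L_\theta[X]$ countable. This
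forcing is small, so $\kappa$ remains a regular limit cardinal. The bottom
column $G_\omega$ is now a countable sequence of reals. Let $S$ be a real which
codes it together with an enumeration of its length, so that $G_\omega$ belongs
to every transitive model of $\ZFCm$ containing $S$.

Step 1: The extension. By (L2) and (L3), $L_\theta[S]$ is a model of $\ZFCm$ in
which $\kappa$ is strongly inaccessible. Lemma \ref{decoding}~a), applied to
the code $G$ over $L_{\kappa+\omega}[X]$, gives $X\in L_\theta[S]$. Hence
$W\subseteq L_\theta[X]\subseteq L_\theta[S]$. In particular every ordinal of
$L_\theta[S]$, and so every set, has size at most $\kappa$ there. The definable
well-order gives DC$_\kappa$. By Proposition \ref{correspondence},
\[
M^*=L_\kappa[S],\qquad \Cl^*=P(M^*)\cap L_\theta[S]
\]
is a $\beta$-model of MK$^{**}$. It extends $(M,\Cl)$ and has the same
ordinals.

Step 2: Minimality. Since $G$ is a code over $L_\beta[X]$ for arbitrarily large
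$\beta<\theta$, Lemma \ref{decoding}~b) shows:
\begin{itemize}
\item[$(\dagger)$] no transitive model of $\ZFCm$ which contains $S$ and has
height less than $\theta$ has a regular limit cardinal.
\end{itemize}
Let $(M',\Cl')$ be a $\beta$-model of MK$^{**}$ with $S\in M'$. Let $K$ be the
associated model of SetMK$^{**}$, with inaccessible $\alpha$. By $(\dagger)$
the height of $K$ is at least $\theta$, so $L_\theta[S]\subseteq K$. If
$\alpha<\kappa$, then $\alpha$ is a regular limit cardinal of $L_\kappa[S]$,
contrary to $(\dagger)$. So $\alpha\ge\kappa$. Therefore
$M^*\subseteq V_\alpha^K=M'$ and $\Cl^*\subseteq P(M')\cap K=\Cl'$.
\end{proof}

As in \cite{AF17}, the construction preserves the height $\theta$ of the
associated set model as well as the ordinals of $M$.

\section{Further Work and Open Questions}

Sections \ref{codes} and \ref{force} do not reprove Jensen's theorem in full.
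They rely on the preparation in Theorem \ref{prepared}, which collapses
cardinals and leaves no inaccessibles below $\kappa$. This costs nothing here,
because a minimal model cannot contain an inaccessible cardinal. Large
cardinals in the original model, and sharps, cause no difficulty.\\

\emph{Question}: Can certificates be adapted to inaccessible levels, so as to
prove the cofinality-preserving Coding Theorem without fine structure and
without any assumption about $0^\#$?\\

Dependent Choice in the original model was used only for the reshaping in
Theorem \ref{top}.\\

\emph{Question}: Does Theorem \ref{maintheorem} remain true if $(M,\Cl)$ is
only assumed to be a countable $\beta$-model of MK with Class-Bounding?

\end{document}
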